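\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\one}{\mathbf{1}}
\newcommand{\lan}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ve}{\varepsilon}
\newcommand{\F}{\mathcal{F}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\al}{\alpha}
\newcommand{\ot}{\otimes}
\DeclareMathOperator{\FPdim}{FPdim}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}

\begin{document}

\title[Unitarizability of quantum group categories]
{Unitarizability of quantum group categories:\\ an elementary proof}
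\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 17B37; Secondary 18M20, 20G42}

\begin{abstract}
We reprove Rowell's theorems on the unitarizability of quantum group
categories of Lie types $G_2$, $F_4$, $B$ and $C$, with the same bounds
and all of his exceptional cases. For $G_2$ and $F_4$ the proof compares
two short lists of integers modulo $\ell$. For $B$ and $C$, one identity
among four dimensions replaces both the Tuba--Wenzl classification and
rank-level duality. No computer calculation is needed.
\end{abstract}
\maketitle

\section{Introduction}

A premodular category is unitary when its morphism spaces are Hilbert
spaces in a way that respects the ribbon structure. This is the property
one needs in order to obtain unitary braid representations, subfactors or
models of anyons. It forces the categorical dimensions to be positive, so
that the category is \emph{pseudo-unitary}. A category which fails to be
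unitary may still share its fusion rules with a unitary one, and it is
then called \emph{Grothendieck unitarizable}.

The standard examples are the categories $\CC(\g,q,\ell)$ attached to a
simple Lie algebra $\g$ and a number $q$ whose square has order $\ell$.
Let $m\in\{1,2,3\}$ be the ratio of the squared root lengths of $\g$.
Wenzl \cite{W2}, confirming a conjecture of Kirillov \cite{Kir}, proved
unitarity for $q=e^{\pi i/\ell}$ when $m\mid\ell$. Rowell \cite{R1,R2}
treated the case $m\nmid\ell$. He showed that pseudo-unitarity fails for
all $q$ once $\ell$ passes an explicit bound, that in types $B$ and $C$
even Grothendieck unitarizability fails, and that there are exceptions
below the bound. His results are Theorems \ref{fpthm}, \ref{g2thm},
\ref{f4thm} and \ref{bcthm} below.

The proofs in \cite{R2} for $G_2$ and $F_4$ use numerical estimates of
trigonometric quotients (with the details omitted for $F_4$) and computer
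algebra. For types $B$ and $C$ they use the Tuba--Wenzl classification of
braided categories \cite{TW2}, the identification of categories and the
rank-level duality established in \cite{R1}, and a further inequality.
Schopieray \cite{Sch} later removed the braiding hypothesis for
$\mathfrak{so}_5$ at $\ell=9$ by a computer-assisted argument. We know of
no other proof of the general statements.

Our proof rests on two observations.
\begin{enumerate}
\item Categorical and Frobenius--Perron dimensions are the values of Weyl
characters at two points of a torus. If they agree, then the two points
have the same eigenvalues on the short roots. For $G_2$ and $F_4$ this
bounds $\ell$ by inspection.
\item When $V\ot V$ has three summands, as for the vector representation
in types $B$ and $C$, one trace on $V^{\ot3}$ yields a relation among
dimensions that holds for every braiding. The Frobenius--Perron
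dimensions violate it.
\end{enumerate}

Several ingredients come from earlier work. Lemma \ref{signs} and Theorem
\ref{fpthm} are proved essentially as in \cite{R2}, and the list of
Grothendieck equivalences is taken from there. A comparison of residues
modulo $\ell$ already occurs in the type $B$ inequality of \cite{R2},
where it is credited to a referee. Proposition \ref{identity} is what
remains of Wenzl's dimension formulas \cite{W1} when their two parameters
are eliminated. The idea of computing dimensions from representations of
the braid group $B_3$ is due to Tuba and Wenzl \cite{TW1}; see
\cite{TW2,MPS} for the related recognition of the Kauffman skein relation.
No result of \cite{MPS,R1,R2,TW1,TW2,W1} is assumed.

Section \ref{background} lists the standard facts that we use. Section
\ref{results} begins with general results and then treats $G_2$, $F_4$,
and finally $B$ and $C$. The Appendix verifies by hand a coincidence
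between $F_4$ and $E_8$.

\section{Background}\label{background}

\subsection{Grothendieck equivalence}
A \textbf{premodular category} $\F$ is a ribbon fusion category over
$\C$. Two such categories are \textbf{Grothendieck equivalent} if their
Grothendieck rings are isomorphic as based rings, and $\F$ is
\textbf{Grothendieck unitarizable} if it is Grothendieck equivalent to a
unitary premodular category. A \textbf{dimension function} is a ring
homomorphism $Gr(\F)\to\C$. We use the following facts from \cite{EGNO}.
\begin{enumerate}
\item The categorical dimension $\dim$ is a dimension function, real and
nonzero on simple objects.
\item The spectral radius $\FPdim X$ of the matrix $N_X$ of multiplication
by $X$ defines a dimension function. It is the only one that is positive
on all simple objects.
\item (Vafa's theorem, \cite[Corollary 8.18.2]{EGNO}.) The twist
$\vartheta_X$ of a simple object is a root of unity.
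\end{enumerate}
One calls $\F$ \textbf{pseudo-unitary} if
$\sum(\dim X)^2=\sum(\FPdim X)^2$, the sums running over the simple
classes. A unitary category has positive dimensions, so it is
pseudo-unitary by (2).

\begin{lemma}\label{signs}
If $\F$ is pseudo-unitary, then $\dim X=\sigma_X\FPdim X$ with
$\sigma_X=\pm1$ for each simple $X$. Moreover $\sigma_Z=\sigma_X\sigma_Y$
whenever $Z\subset X\ot Y$.
\end{lemma}
\begin{proof}
Since $\dim X$ is a real eigenvalue of $N_X$, we have
$|\dim X|\le\FPdim X$, and pseudo-unitarity forces equality. The second
claim follows from
$\sum_ZN_{XY}^Z\sigma_Z\FPdim Z=\sigma_X\sigma_Y\sum_ZN_{XY}^Z\FPdim Z$.
\end{proof}

\subsection{Quantum groups at roots of unity}
Normalize the invariant form so that short roots have $\lan\al,\al\ra=2$,
and put $\check\al=2\al/\lan\al,\al\ra$. If $m=1$, all roots count as
short. Write $\Phi_s$ for the set of short roots and $\theta_s$ for the
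highest of them, which is also the highest coroot. Let $P$ and $Q$ be the
weight and root lattices, $W$ the Weyl group, $h$ the Coxeter number, and
$\rho$, $\check\rho$ the half-sums of the positive roots and coroots.
Throughout,
\[
\gcd(m,\ell)=1,\qquad \ell\ge h,\qquad q=e^{\pi iz/\ell}
\ \text{ with }\gcd(z,\ell)=1,
\]
and $[j]=\sin(j\pi/\ell)/\sin(\pi/\ell)$, regardless of $z$. Note that
$[\ell-j]=[j]$.

The affine Weyl group $W_\ell=W\ltimes\ell Q$ has a sign character $\ve$
and acts on $P$ by $w.\la=w(\la+\rho)-\rho$. For every $\la\in P$ put
\[
\chi_\la=\frac{\sum_{w\in W}\ve(w)e^{w(\la+\rho)}}
{\sum_{w\in W}\ve(w)e^{w\rho}}\in\Z[P]^W.
\]
We need only the following properties of $\CC(\g,q,\ell)$. See
\cite{AP,Saw} for the first three and \cite{W2} for the last.
\begin{enumerate}
\item[(Q1)] The simple objects $X_\la$ are indexed by the set $C_\ell$ of
dominant weights with $\lan\la+\rho,\theta_s\ra<\ell$. They are self-dual
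if $-1\in W$.
\item[(Q2)] To compute $X_\la X_\mu$, expand $\chi_\la\chi_\mu$ in Weyl
characters, replace $\chi_{w.\nu}$ by $\ve(w)X_\nu$ for $w\in W_\ell$ and
$\nu\in C_\ell$, and discard the terms whose weight lies on a wall, that
is, is fixed by a reflection of $W_\ell$.
\item[(Q3)] $\displaystyle\dim X_\la=\prod_{\al>0}
\frac{q^{\lan\la+\rho,\al\ra}-q^{-\lan\la+\rho,\al\ra}}
{q^{\lan\rho,\al\ra}-q^{-\lan\rho,\al\ra}}$.
\item[(Q4)] If $m=1$, then $\CC(\g,e^{\pi i/\ell},\ell)$ is unitary.
\end{enumerate}
In particular $\mathcal A_\ell=\CC(\mathfrak{sl}_2,e^{\pi i/\ell},\ell)$
is unitary. Its simple objects $Y_0,\dots,Y_{\ell-2}$ satisfy
$\FPdim Y_j=[j+1]$ and $Y_1Y_j=Y_{j-1}+Y_{j+1}$, where
$Y_{-1}=Y_{\ell-1}=0$. Those with even $j$ span a unitary subcategory
$\mathcal A^0_\ell$.

\section{Main results}\label{results}

\subsection{General results}
For $f\in\Z[P]$ and $\xi\in\R P$, let $f(\xi)$ be the result of
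substituting $e^\mu\mapsto\exp(2\pi i\lan\mu,\xi\ra/\ell)$.

\begin{theorem}\label{fpthm}
For $\la\in C_\ell$ we have
\[
\dim X_\la=\chi_\la(z\rho),\qquad
\FPdim X_\la=\chi_\la(\check\rho)=\prod_{\al>0}
\frac{[\lan\la+\rho,\check\al\ra]}{[\lan\rho,\check\al\ra]}.
\]
\end{theorem}
\begin{proof}
The Weyl denominator formula, for the roots and for the coroots, turns
$\chi_\la(z\rho)$ into the product (Q3) and $\chi_\la(\check\rho)$ into
the product displayed. The latter is positive because
$0<\lan\la+\rho,\check\al\ra\le\lan\la+\rho,\theta_s\ra<\ell$. As
$\lan Q,\check\rho\ra\subset\Z$, the definition of $\chi_\nu$ gives
$\chi_{w.\nu}(\check\rho)=\ve(w)\chi_\nu(\check\rho)$ for all
$w\in W_\ell$. By (Q2), $X_\la\mapsto\chi_\la(\check\rho)$ is a dimension
function. Being positive, it is $\FPdim$.
\end{proof}

The next lemma is a standard case of the Brauer--Klimyk rule.

\begin{lemma}\label{rule}
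If $\theta_s,\la\in C_\ell$, then
\[
X_{\theta_s}X_\la=n_\la X_\la+
\sum_{\mu\in C_\ell,\ \mu-\la\in\Phi_s}X_\mu .
\]
Here $n_\la$ is the number of short simple roots $\al_i$ with
$\lan\la,\al_i\ra>0$, reduced by one if $\lan\la+\rho,\theta_s\ra=\ell-1$.
\end{lemma}
\begin{proof}
We have $\chi_{\theta_s}=n+\sum_{\al\in\Phi_s}e^\al$, where $n$ is the
number of short simple roots. Hence
$\chi_{\theta_s}\chi_\la=n\chi_\la+\sum_{\al\in\Phi_s}\chi_{\la+\al}$.
A short root $\al$ satisfies $|\lan\al,\check\beta\ra|\le1$ for all roots
$\beta\ne\pm\al$. So $\la+\al$ lies in $C_\ell$ or on a wall, except when
$\al=-\al_i$ and $\lan\la,\al_i\ra=0$, or when $\al=\theta_s$ and
$\lan\la+\rho,\theta_s\ra=\ell-1$. In each exceptional case $\la+\al$ is
the reflection of $\la$ in a wall and contributes $-X_\la$.
\end{proof}

We fix coordinates for the two exceptional types. In both, $P=Q$.

For $G_2$, let $\al_1$ be the short simple root and write
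$(\la_1,\la_2)$ for $\la_1\La_1+\la_2\La_2$. The short roots are, up to
sign, $\al_1=(2,-1)$, $\al_1+\al_2=(-1,1)$ and $-\theta_s=(-1,0)$. The
group $W$ acts on this triple by all permutations and a common change of
sign. The triple pairs with
\begin{equation}\label{g2data}
\rho\ \text{ to give }(1,4,-5),\qquad
\check\rho\ \text{ to give }(1,2,-3).
\end{equation}
The set $C_\ell$ is cut out by $2\la_1+3\la_2+5<\ell$.

For $F_4$, take $\lan e_i,e_j\ra=2\delta_{ij}$. The short roots are
$\pm e_i$ and $\frac12(\pm1,\pm1,\pm1,\pm1)$, with $\theta_s=e_1$. The
simple roots are $e_2-e_3$, $e_3-e_4$, $e_4$ and $\frac12(1,-1,-1,-1)$,
and $W$ contains all signed permutations. The quadruple
$(e_1,\dots,e_4)$ pairs with
\begin{equation}\label{f4data}
\rho\ \text{ to give }(11,5,3,1),\qquad
\check\rho\ \text{ to give }(8,3,2,1).
\end{equation}
The set $C_\ell$ is cut out by $2\la_1+11<\ell$.

\begin{lemma}\label{lists}
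Let $\g=\g_2$ with $\ell\ge10$, or $\g=\mathfrak f_4$ with $\ell\ge17$.
If $\CC(\g,q,\ell)$ is pseudo-unitary, then the multisets
$\{z\lan\al,\rho\ra\}_{\al\in\Phi_s}$ and
$\{\lan\al,\check\rho\ra\}_{\al\in\Phi_s}$ agree modulo $\ell$.
\end{lemma}
\begin{proof}
By Lemma \ref{rule}, $X_{\theta_s}$ occurs in its own square, so its sign
in Lemma \ref{signs} is $+1$. Hence two weights of $C_\ell$ that differ
by a short root have the same sign. The fundamental weights lie in
$C_\ell$ and are reached from $0$ by such steps, in the order
\[
(1,0),\ (0,1)\qquad\text{and}\qquad
(1,0,0,0),\ (1,1,0,0),\ \tfrac12(3,1,1,1),\ (2,1,1,0)
\]
respectively. By Theorem \ref{fpthm}, each fundamental character
therefore takes the same value at $z\rho$ and at $\check\rho$. These
characters generate the ring $\Z[P]^W$, which contains the coefficients
of the polynomial $\prod_{\al\in\Phi_s}(T-e^\al)$. So the two
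specializations of this polynomial have the same roots, counted with
multiplicity.
\end{proof}

\subsection{Lie type $G_2$}

\begin{theorem}\label{g2thm}
Suppose $\ell>7$ and $3\nmid\ell$. The category $\CC(\g_2,q,\ell)$ is
\begin{enumerate}
\item[(a)] never pseudo-unitary when $\ell\ge16$;
\item[(b)] pseudo-unitary for $(\ell,z)=(11,2)$, $(13,3)$ and $(14,3)$;
\item[(c)] Grothendieck unitarizable for $\ell=8$, $10$ and $11$.
\end{enumerate}
\end{theorem}
\begin{proof}
(a) If the category is pseudo-unitary, Lemma \ref{lists} and
\eqref{g2data} give $a,b\in\{\pm1,\pm4,\pm5\}$ with $za\equiv1$ and
$zb\equiv2\pmod\ell$. Then $\ell$ divides $2a-b$, but $0<|2a-b|\le15$.

(b) In the three cases $z(1,4,-5)$ is congruent modulo $\ell$ to
$(2,-3,1)$, $(3,-1,-2)$ and $(3,-2,-1)$. Each of these is $W$-conjugate
to $(1,2,-3)$. The short roots generate $P$, so
$\chi_\la(z\rho)=\chi_\la(\check\rho)$ for all $\la$. Thus $\dim=\FPdim$.

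(c) Put $V=X_{\theta_s}$. For $\ell=8$ the simple objects are $\one$ and
$V$, and Lemma \ref{rule} gives $V^2=\one$. These are the fusion rules of
$\mathcal A_3$.

For $\ell=10$ the simple objects are $\one$, $V$, $A=X_{(0,1)}$ and
$B=X_{(2,0)}$, and Lemma \ref{rule} gives
\begin{equation}\label{fib}
V^2=\one+V+A+B,\qquad VA=V+B,\qquad VB=V+A.
\end{equation}
With $\varphi$ the golden ratio, $(1,\varphi^2,\varphi,\varphi)$ is a
positive eigenvector of $N_V$, so it lists the Frobenius--Perron
dimensions. Self-duality gives $V\subset AB$, and then $AB=V$ by
dimensions. Consequently $B\not\subset A^2$, and dimensions force
$A^2=\one+A$. Likewise $B^2=\one+B$. These are the fusion rules of
$\mathcal A_5^0\boxtimes\mathcal A_5^0$.

For $\ell=11$ the weights are $0$, $(0,1)$, $(2,0)$, $(1,0)$, $(1,1)$.
With $(a,b)=\la+\rho$, Theorem \ref{fpthm} reads
\[
\FPdim X_\la=\frac{[a][b][a+b][a+2b][a+3b][2a+3b]}{[2][3][4][5]},
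\]
which gives $[1],[3],[5],[7],[9]$. These numbers are linearly independent
over $\Q$, since $[2j+1]-[2j-1]=2\cos(2\pi j/11)$. So $\FPdim$ identifies
our Grothendieck ring and $Gr(\mathcal A_{11}^0)$ with the same based
subring of $\R$.
\end{proof}

\subsection{Lie type $F_4$}

\begin{theorem}\label{f4thm}
Suppose $\ell>13$ is odd. The category $\CC(\mathfrak f_4,q,\ell)$ is
\begin{enumerate}
\item[(a)] never pseudo-unitary when $\ell\ge19$;
\item[(b)] pseudo-unitary for $(\ell,z)=(17,3)$;
\item[(c)] Grothendieck unitarizable for $\ell=15$ and $17$.
\end{enumerate}
\end{theorem}
\begin{proof}
(a) By \eqref{f4data}, the short roots pair with $\rho$ and $\check\rho$
to give
\begin{equation}\label{f4lists}
\begin{aligned}
\rho:&\quad\pm\{1,1,2,3,4,5,5,6,7,9,10,11\},\\
\check\rho:&\quad\pm\{1,1,2,2,3,3,4,4,5,6,7,8\}.
\end{aligned}
\end{equation}
Modulo $\ell\ge19$ the second list has eight repeated residues. The first
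has at most six, namely $\pm1$, $\pm5$ and, if $\ell=19$ or $21$, also
$\pm10$. Multiplication by $z$ preserves this count, so Lemma \ref{lists}
rules out pseudo-unitarity.

(b) Modulo $17$ we have $3(11,5,3,1)\equiv(-1,-2,-8,3)$, a signed
permutation of $(8,3,2,1)$. So for some $w\in W$ the congruence
$\lan\mu,3\rho\ra\equiv\lan\mu,w\check\rho\ra$ holds for
$\mu=e_1,\dots,e_4$. It then holds for all $\mu\in P$, because
$2P\subset\sum\Z e_i$. Thus $\dim=\FPdim$.

(c) For $\ell=15$ the simple objects are $\one$, $V=X_{\theta_s}$,
$A=X_{(1,1,0,0)}$ and $B=X_{\frac12(3,1,1,1)}$. Lemma \ref{rule} again
gives \eqref{fib}, hence the fusion rules of
$\mathcal A_5^0\boxtimes\mathcal A_5^0$. For $\ell=17$ the Appendix shows
that the fusion rules are those of
$\CC(\mathfrak e_8,e^{\pi i/34},34)$, which is unitary by (Q4).
\end{proof}

\subsection{Lie types $B$ and $C$}
Here we must exclude every premodular category with the given fusion
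rules, so we need a constraint on dimensions that holds in all of them.

\begin{prop}\label{identity}
Let $V,A,B,M$ be simple objects of a premodular category, of dimensions
$d,d_A,d_B,d_M$, with $|d|>2$ and $M\not\cong V$. Suppose that
$V\ot V\cong\one\oplus A\oplus B$ with pairwise non-isomorphic summands.
Suppose also that the simple summands common to $A\ot V$ and $B\ot V$ are
exactly $V$ and $M$, each occurring once in both. Then, for $\delta=d$ or
$\delta=-d$,
\begin{equation}\label{main}
\frac{\delta(\delta-1)^3}{d_Ad_B}=1+\frac{(\delta-2)^2\,d}{d_M}.
\end{equation}
\end{prop}
\begin{proof}
We may assume that the category is strict. Write $\tr$ for the
categorical trace and $\Tr$ for the trace of a linear map. Let the
braiding $c=c_{V,V}$ act on $\one,A,B$ by $r^{-1},a,b$. Since
$c^2=\vartheta_V^{-2}\vartheta_{V\ot V}$, these scalars have modulus one
and $r^2=\vartheta_V^2$. Hence $\tr c=\vartheta_Vd=r\delta$ with
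$\delta=\pm d$, and
\begin{equation}\label{u}
d_A+d_B=\delta^2-1,\qquad u:=ad_A+bd_B=r\delta-r^{-1}.
\end{equation}
If $a=b$, then $d^2-1=|u|\le|d|+1$, contrary to $|d|>2$. So $a\ne b$.

The operators $c_1=c\ot1$ and $c_2=1\ot c$ act on
$H_Z=\Hom(Z,V^{\ot3})$ for each simple $Z$. They satisfy the braid
relation and are therefore conjugate. Their eigenvalues are $r^{-1},a,b$
on $H_V$ and $a,b$ on $H_M$. On every other $H_Z$ the operator $c_1$ is a
scalar, so $c_1=c_2$ there. We compute $\tr(c_1^2-c_1c_2)$ from these
spaces.

\emph{The space $H_V$.} Choose a nonzero $\iota\colon\one\to V\ot V$ and
put $v=1\ot\iota$, $v'=\iota\ot1$. By duality, $f\mapsto(f\ot1)v$ is an
isomorphism $\End(V\ot V)\to H_V$. Under it $v'$, $v$ and $c_1v$
correspond to a nonzero multiple of the projection onto $\one$, the
identity, and $c$. As $a\ne b$, they form a basis. Naturality of the
braiding gives $c_1c_2v'=v$ and $c_2c_1v=v'$, so $c_1c_2$ acts by
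\[
v'\mapsto v,\qquad v\mapsto r^{-1}c_1v,\qquad c_1v\mapsto r^{-1}v'.
\]
It thus has trace $0$ and determinant $r^{-2}$. The determinant also
equals $(r^{-1}ab)^2$, whence $ab=\pm1$.

\emph{The space $H_M$.} Let $T=\Tr(c_1c_2)$ on this plane. The
Cayley--Hamilton theorem, applied to $c_1c_2$ and then to $c_2$, gives
\[
c_1c_2c_1=Tc_1-(ab)^2c_2^{-1}=Tc_1+ab(c_2-a-b).
\]
The same holds with the indices exchanged, so $(T-ab)(c_1-c_2)=0$.
Therefore $\tau:=\Tr(c_1^2-c_1c_2)$ on $H_M$ is $0$ or $a^2-ab+b^2$.

\emph{The trace.} Summing over $Z$ with weights $\dim Z$ gives
\[
\tr(c_1^2-c_1c_2)=d(r^{-2}+a^2+b^2)+d_M\tau .
\]
On the other hand $\tr c_1^2=d(r^{-2}+a^2d_A+b^2d_B)$, and
$\tr c_1c_2=r^2d$ because the partial trace of $c$ is $\vartheta_V$. Thus
\begin{equation}\label{tau}
\tau d_M/d=a^2d_A+b^2d_B-a^2-b^2-r^2,\qquad \tau\in\{0,\ a^2-ab+b^2\}.
\end{equation}

\emph{Elimination.} Relations \eqref{u} and \eqref{tau} are invariant
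under the substitution
$(r,a,b,\delta,\tau)\mapsto(-ir,ia,ib,-\delta,-\tau)$. So we may assume
$ab=-1$, that is, $\bar a=-b$. Put $s=a+b$ and $p=a^2+b^2=s^2+2$.
Computing $u-\bar u$ from both sides of \eqref{u} gives
$r-r^{-1}=s(\delta-1)$. Computing $u\bar u$ gives
\[
(\delta^2-1)^2-(p+2)d_Ad_B=(\delta-1)^2-\delta(r-r^{-1})^2,
\]
and therefore
\begin{equation}\label{first}
(p+2)\,d_Ad_B=\delta(\delta-1)^2(\delta+p).
\end{equation}
Next, $a^2=sa+1$ and $b^2=sb+1$, so $a^2d_A+b^2d_B=su+\delta^2-1$. Also
$u=(\delta-1)(r+s)$, so $su=r^2-1+s^2(\delta-1)$. The right side of
\eqref{tau} is thus $(\delta-2)(\delta+p)$. This is nonzero, since
$|\delta|>2\ge|p|$. Hence $\tau=p+1$ and
\begin{equation}\label{second}
(p+1)\,d_M/d=(\delta-2)(\delta+p).
\end{equation}
Finally, \eqref{first} and \eqref{second} give
\[
\frac{\delta(\delta-1)^3}{d_Ad_B}-\frac{(\delta-2)^2d}{d_M}
=\frac{(\delta-1)(p+2)-(\delta-2)(p+1)}{\delta+p}=1.\qedhere
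\]
\end{proof}

As usual, type $B_k$ means $k\ge2$, since
$\mathfrak{so}_3=\mathfrak{sl}_2$ falls under (Q4).

\begin{theorem}\label{bcthm}
Let $\ell>2k+1$ be odd, and let $\CC$ be
$\CC(\mathfrak{so}_{2k+1},q,\ell)$ or
$\CC(\mathfrak{sp}_{\ell-2k-1},q,\ell)$.
\begin{enumerate}
\item[(a)] If $\ell\ge2k+5$, no premodular category Grothendieck
equivalent to $\CC$ is pseudo-unitary. In particular $\CC$ is neither
pseudo-unitary nor Grothendieck unitarizable.
\item[(b)] If $\ell=2k+3$, then $\CC$ is Grothendieck unitarizable.
\end{enumerate}
\end{theorem}
\begin{proof}
Put $N=2k+1$ and use the standard coordinates for weights. The set
$C_\ell$ is cut out by $2\la_1+2k-1<\ell$ in type $B$ and by
$\la_1+\la_2\le N$ in type $C$.

(a) Let $V,A,B,M$ have highest weights $(1)$, $(1,1)$, $(2)$, $(2,1)$.
The classical decompositions are
\[
V^2=\one+A+B,\quad AV=V+M+X_{(1,1,1)},\quad BV=V+M+X_{(3)},
\]
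where $X_{(1,1,1)}$ stands for $A$ in type $B_2$ and for $0$ in type
$C_2$. All these weights lie in $C_\ell$, except that $(3)$ lies on a
wall in type $B$ when $\ell=2k+5$. By (Q2), the fusion hypotheses of
Proposition \ref{identity} hold.

At $\check\rho$ the weights of the vector representation take the values
$e^{\pi ij/\ell}$ for $j=n-1,n-3,\dots,1-n$. Here $n=N$ in type $B$ and
$n=\ell-N$ in type $C$. By the hook-content formula
\cite[I.3, Example 1]{Mac}, the Schur functions $s_1,s_{11},s_2,s_{21}$
of these values are
\[
[n],\qquad\frac{[n][n-1]}{[2]},\qquad\frac{[n][n+1]}{[2]},\qquad
\frac{[n-1][n][n+1]}{[3]}.
\]
The characters of $A,B$ are $s_{11},s_2-1$ in type $B$ and $s_{11}-1,s_2$
in type $C$. That of $M$ is $s_{21}-s_1$.

Suppose that a pseudo-unitary category has these fusion rules. Lemma
\ref{signs} gives $\sigma_A=\sigma_B=1$ and $\sigma_M=\sigma_V$. By
Theorem \ref{fpthm} and $[\ell-j]=[j]$, in both types
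\[
d=\pm[N],\qquad d_Ad_B=\frac{[N-1]^2[N][N+2]}{[2]^2},\qquad
\frac{d_M}{d}=\frac{[N-2][N+2]}{[3]}.
\]
Since $5\le N\le\ell-4$, we have $[N]>[3]>2$. So \eqref{main} holds with
$\delta=\eta[N]$ for some sign $\eta$. Put $\gamma=\eta[N-2]$. The
identity $[j-i][j+i]=[j]^2-[i]^2$ gives
\[
[N-2][N+2]=\delta^2-[2]^2,\qquad [3]=[2]^2-1,\qquad
[N-1]^2=\delta\gamma+1.
\]
Multiplying \eqref{main} by $[N-2][N+2]$, we obtain
\[
\frac{[2]^2\gamma(\delta-1)^3}{[N-1]^2}
=\delta^2-[2]^2+[3](\delta-2)^2=(\delta-1)\bigl(4+[2]^2(\delta-3)\bigr).
\]
Hence $\gamma(\delta-1)^2=[N-1]^2(4/[2]^2+\delta-3)$. Subtracting
$(\delta-2)(\delta\gamma+1)=(\delta-2)[N-1]^2$ leaves
\[
2-(\delta-\gamma)=[N-1]^2\bigl(4/[2]^2-1\bigr).
\]
With $t=\pi/\ell$ this says $2(1-\eta\cos2kt)=\sin^2(2kt)/\cos^2t$.
Cancelling the nonzero factor $1-\eta\cos 2kt$ gives
\begin{equation}\label{cos}
\cos2t=\eta\cos2kt.
\end{equation}
This is impossible, because $2t<2kt<\pi-2t$.

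(b) In type $C$ we have $\mathfrak{sp}_2=\mathfrak{sl}_2$, and (Q4)
applies. In type $B$, the set $C_\ell$ consists of $k+1$ integral and
$k+1$ half-integral weights. For $0\le j\le k$ put
$E_j=E_{N-j}=X_{(1^j)}$, and put $E_{-1}=E_{N+1}=0$. Lemma \ref{rule}
gives $E_1E_j=E_{j-1}+E_{j+1}$ for $0\le j\le N$.

Let $J=X_\la$ with $\la=(\frac32,\dots,\frac32)$, an object also used in
\cite{R1}. The positive coroots take the values $x_i\pm x_j$ ($i<j$) and
$2x_i$ on a vector $x$. The substitution $x_i\mapsto\ell/2-x_{k+1-i}$
permutes these values up to $y\mapsto\ell-y$, and it carries $\rho$ to
$\la+\rho$. So $\FPdim J=1$ by Theorem \ref{fpthm}, and $J^2=\one$.

The objects $Y_j=J^jE_j$, $0\le j\le N$, are therefore simple. Exactly
one of $j$ and $N-j$ is even, and $J$ exchanges integral and
half-integral weights. So the $Y_j$ list each simple object once. They
satisfy $Y_1Y_j=Y_{j-1}+Y_{j+1}$, which determines the based ring to be
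$Gr(\mathcal A_\ell)$.
\end{proof}

\subsection{Concluding remarks}
\begin{enumerate}
\item The proofs also account for the exceptional values. For $G_2$, the
only integers $\ell\ge10$ prime to $3$ that divide some $2a-b$ are $11$,
$13$ and $14$. For $F_4$, the first list in \eqref{f4lists} reaches eight
repeated residues at $\ell=17$. In type $B$, equation \eqref{cos} holds
when $k=1$, and the object $X_{(2)}$ disappears when $\ell=2k+3$.
\item We have not addressed Rowell's question whether the $G_2$ and $F_4$
categories fail to be Grothendieck unitarizable for large $\ell$. Nor
have we addressed Schopieray's question whether the braiding can be
dropped from Theorem \ref{bcthm}(a).
\end{enumerate}

\section*{Appendix}

We show that $\CC(\mathfrak f_4,q,17)$ and
$\CC(\mathfrak e_8,e^{\pi i/34},34)$ have the same fusion rules. For
$E_8$ we use the fundamental weights $\omega_i$ of \cite{Bou}, with the
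order of the coordinates reversed. The roots are the vectors
$\pm e_i\pm e_j$ and the vectors $\frac12(\pm1,\dots,\pm1)$ with an even
number of minus signs. The weights $\omega_1,\dots,\omega_8$ pair with
the highest root to give $2,3,4,6,5,4,3,2$, and $C_{34}$ consists of the
dominant weights whose pairing is at most $4$.

Each category has ten simple objects $X_0,\dots,X_9$, listed below, and
$X_1=X_{\theta_s}$ in both. By Lemma \ref{rule}, one reads off $X_1X_i$
by noting which weights differ from the $i$th by a short root and
computing $n_\la$. The two columns of weights give the same result, which
is the matrix recorded in \cite{R2}.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|l|l|l}
i&F_4&E_8&j\text{ with }X_j\subset X_1X_i\\ \hline
0&0&0&1\\
1&(1,0,0,0)&\omega_8=(1,1,0^6)&0,1,2,4,5\\
2&\frac12(3,1,1,1)&\omega_7=(2,1,1,0^5)&1,2,3,4,5,7,8\\
3&(2,1,1,0)&\omega_6=(3,1,1,1,0^4)&2,7,8,9\\
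4&(1,1,0,0)&2\omega_8=(2,2,0^6)&1,2,7\\
5&(2,0,0,0)&\omega_1=(2,0^7)&1,2,5,7,8\\
6&(2,2,0,0)&2\omega_1=(4,0^7)&7,9\\
7&(2,1,0,0)&\omega_1+\omega_8=(3,1,0^6)&2,3,4,5,6,7,8,9\\
8&\frac12(5,1,1,1)&\omega_2=\frac12(5,1^7)&2,3,5,7,8,9\\
9&\frac12(5,3,1,1)&\omega_3=\frac12(7,1^6,-1)&3,6,7,8
\end{array}
\]
All multiplicities are one. So the linear bijection matching the two
bases preserves $\one$ and commutes with multiplication by $X_1$. It is a
ring isomorphism provided $X_1$ generates the Grothendieck ring over
$\Q$. For this it suffices that $N_{X_1}$ have ten distinct eigenvalues.

Put $\zeta=e^{2\pi i/17}$. By Theorem \ref{fpthm} and \eqref{f4lists},
one eigenvalue is
\[
\FPdim X_1=2+\sum_{\al\in\Phi_s}\zeta^{\lan\al,\check\rho\ra}
=1+\sum_{j=1}^4(\zeta^j+\zeta^{-j}).
\]
The Galois group of $\Q(\zeta+\zeta^{-1})$ is cyclic of order $8$, and
its only involution, $\zeta\mapsto\zeta^4$, moves this number. The number
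therefore has eight distinct conjugates, all of them eigenvalues, and
their sum is $8-4=4$. The table gives $\Tr N_{X_1}=5$. So the other two
eigenvalues are algebraic integers of degree at most two with sum $1$.
They differ from the first eight by their degree, and from each other
because $\frac12$ is not an algebraic integer.

\end{document}
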